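# Tight Parameterized Hardness of Art Gallery Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A guard in a simple polygon $\mathcal P$ with $n$ vertices sees every point that it can reach along a segment inside $\mathcal P$. Point Guard Art Gallery asks whether $k$ guards can see all of $\mathcal P$, and Vertex Guard Art Gallery asks the same for guards placed on vertices. Both problems are solvable in time $n^{O(k)}$. Bonnet and Miltzow excluded time $f(k)n^{o(k/\log k)}$ under the Exponential Time Hypothesis. We remove the logarithmic factor for both variants, by a reduction from $k$-Clique that uses $4k+1$ guards. Thus neither variant has an $f(k)n^{o(k)}$ algorithm unless Clique has one. For vertex guards we also prove the converse, so this hypothesis cannot be weakened, and we show that the problem is W[1]-complete. Our reductions are unconditional, and the recently announced refutation of the Exponential Time Hypothesis does not affect them.

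## 1 Introduction

A point $x$ of a simple polygon $\mathcal P$ *sees* a point $y$ if the segment $xy$ lies in $\mathcal P$. A set of *guards* guards $\mathcal P$ if every point of $\mathcal P$ is seen by one of them. In Point Guard Art Gallery the guards may stand anywhere in $\mathcal P$. In Vertex Guard Art Gallery they must stand on vertices. Throughout, $n$ is the number of vertices and $k$ is the number of guards.

These problems have been studied since the 1970s; see O'Rourke [17]. They are NP-hard [13] and APX-hard [9], and the point guard variant is $\exists\mathbb R$-complete [1]. For small $k$, exhaustive search solves the vertex guard variant in time $n^{k+O(1)}$. Real algebraic geometry gives time $n^{O(k)}$ for the point guard variant [8]. With the number of reflex vertices as the parameter, the vertex guard variant is fixed-parameter tractable [2].

The closest work to ours is by Bonnet and Miltzow [3]. They proved that both variants are W[1]-hard in simple polygons, and that the Exponential Time Hypothesis (ETH) excludes time $f(k)n^{o(k/\log k)}$. Their reductions spend a constant number of guards on each *edge* of a pattern graph. Starting from Clique, this excludes only the exponent $o(\sqrt k)$. The exponent $o(k/\log k)$ comes from Marx's theorem on sparse patterns [14].

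In 2026, preprints by OpenAI [16] and Anthropic announced subexponential algorithms for 3-SAT, which refute the ETH; see [15] for an account. The known algorithms for Clique still take time $n^{\Theta(k)}$, as recent progress has changed only the constant in the exponent [15]. We therefore compare the art gallery problem directly with Clique. Our first result spends four guards on each *vertex* of the clique.

**Theorem 1 (Parameterized hardness, point and vertex guards).** *Given a graph $G$ on $t$ vertices and an integer $k\le t$, one can build in polynomial time a simple polygon $\mathcal P$ with $O(k^2t^2)$ vertices, whose coordinates are rationals of $O(\log t)$ bits, such that:*

1. *if $G$ has a $k$-clique, then $4k+1$ vertices of $\mathcal P$ guard $\mathcal P$;*
2. *otherwise, no $4k+1$ points of $\mathcal P$ see all the vertices of $\mathcal P$.*

*Hence neither Point Guard Art Gallery nor Vertex Guard Art Gallery is solvable in time $f(k)n^{o(k)}$ on simple polygons, unless Clique is.*

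This matches the $n^{O(k)}$ algorithms. It also covers the variants in which the guards, or the points to be seen, are restricted to the boundary or to the vertices. The ETH excludes time $f(k)n^{o(k)}$ for Clique [5], so Theorem 1 implies both main theorems of [3], with $o(k)$ in place of $o(k/\log k)$.

Our second result shows that, for vertex guards, Clique is the only obstacle.

**Theorem 2 (Converse for vertex guards).** *For every $\varepsilon>0$ there is a constant $c$ with the following property. An instance of Vertex Guard Art Gallery can be turned, in time $f(k)n^{\varepsilon k+c}$, into a list of Clique instances with parameter $2k$ and at most $2kn^c$ vertices each. The given instance is a YES-instance if and only if one on the list is.*

**Corollary 3.** *Vertex Guard Art Gallery on simple polygons is solvable in time $f(k)n^{o(k)}$ if and only if Clique is. Moreover, it is W[1]-complete.*

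We do not prove a converse for point guards. That variant may be strictly harder than Clique.

## 2 Proof Ideas

As in [3], a guard encodes a vertex of $G$ by its position along a segment, and a small triangular pocket forces a guard into the region seen from its tip. The difficulty is to test all pairs among $k$ choices with only $O(k)$ guards.

We use one pocket for each forbidden pair of values, in the spirit of Chan's reduction for Klee's measure problem [4]. Each choice is stored on two segments. The pocket is to remain unseen exactly when choice $i$ has value $b$ and choice $j$ has value $a$. Its tip therefore needs four thresholds, two for each choice.

The polygon is a tall hall with $k$ rooms under its floor. Each room is joined to the hall by a very narrow door. The pocket lies in the floor of room $i$. Its two sides cut the two walls of that room, which gives the thresholds for $b$. Through the door, its tip sees an interval of fixed length on the ceiling of the hall. The position of the tip determines both ends of this interval, which gives the thresholds for $a$. The guards on the ceiling look through all $k$ doors, so every room can reuse them.

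For the converse, we express guarding by constraints on at most four variables. With the other variables fixed, a constraint confines a guard by a few halfplane conditions. We then guess the positions of a small random fraction of the guards. By an argument in the style of Clarkson and Shor [6], this locates every other guard well enough to drop it from each of its constraints, except from those it shares with one of a bounded number of partners. Grouping partners together leaves only binary constraints. The overall scheme resembles the sparsification lemma [12]. Monotone constraints were also used for guarding in [2].

**Organization.** Section 3 collects notation and facts about visibility. Section 4 proves Theorem 1. Section 5 introduces an intermediate problem and reduces it to Clique. Section 6 proves Theorem 2 and Corollary 3.

## 3 Preliminaries

We write $[t]=\{1,\dots,t\}$. Polygons are closed sets. As in [3], a line of sight may touch the boundary, and consecutive vertices may be collinear. We write $V(x)$ for the set of points seen by $x$.

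**Encoding and running times.** Coordinates are rational. Running times omit a factor polynomial in the input length. The letter $f$ denotes a computable function, which may change between occurrences. In Theorem 2, both $c$ and $f$ are computable from $\varepsilon$. As usual [10], $o(k)$ stands for $k/\iota(k)$ with $\iota$ computable, nondecreasing and unbounded.

**Geodesics and pockets.** We use the following standard facts about a simple polygon; see [11] for background.

- **(P1)** Any two points are joined by a unique shortest path in $\mathcal P$, their *geodesic*. It bends only at reflex vertices, and every locally shortest path is a geodesic. A path is locally shortest at a reflex vertex if and only if its angle there, measured inside $\mathcal P$, is at least $\pi$.
- **(P2)** The initial direction of the geodesic from a vertex $r$ to a point $y\ne r$ depends continuously on $y$. It turns monotonically as $y$ travels along the boundary from $r$ back to $r$.
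- **(P3)** The set $V(g)$ is closed and meets every geodesic in a connected set. If $g$ is a vertex, each component of $\mathcal P\setminus V(g)$ is called a *pocket* of $g$. The closure of a pocket is a simple polygon. Its points seen by $g$ form one side, the *window*, which lies on a line through $g$ and another vertex.
- **(P4)** The lines through pairs of vertices cut $\mathcal P$ into polynomially many open two-dimensional *cells*. A vertex sees either all of a cell or none of it.

**Visibility between arcs.** An *arc* is a nonempty connected proper subset of $\partial\mathcal P$, ordered counterclockwise. We put $\bar A=\partial\mathcal P\setminus A$. For $Y\subseteq\bar A$, let $I_A(Y)$ be the smallest connected subset of $A$ that contains every point of $A$ seeing a point of $Y$. It may be empty. The next lemma is a form of the known crossing property of visibility graphs [7, 11].

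**Lemma 4.** *Let $A$ be an arc, let $u\in A$, and let $C\subseteq\bar A$ be an arc. Then $u$ sees a point of $C$ if and only if $I_{\bar A}(u)$ meets $C$ and $u\in I_A(C)$.*

*Proof.* The two conditions are clearly necessary. Suppose they hold and $u$ sees no point of $C$. Then there are $v,v'\in A$ and $x,x'\in\bar A$ in the cyclic order $u,v,x,C,x',v'$, such that $u$ sees $x$ and $x'$, and each of $v,v'$ sees a point of $C$.

By (P1) and (P2), the first bend of the geodesic from $u$ to $q$ is a locally constant function of $q\notin V(u)$. So it is the same vertex $r$ for all $q\in C$. We have $r\notin C$, because $u$ sees $r$. By symmetry, assume that $r$ lies on the arc from $u$ to $C$ through $v$ and $x$. Let $q\in C$ be seen by $v$.

Take boundary points $y\in[u,r)$ and $y'\in(r,q]$. By (P2), the geodesics from $r$ to $y$ and to $y'$ enclose an angle at least as large as those to $u$ and to $q$. That angle exceeds $\pi$. Their concatenation is therefore a geodesic with a bend, so $y$ does not see $y'$. We get a contradiction from $(y,y')=(u,x)$ if $r$ strictly precedes $x$, and from $(y,y')=(v,q)$ otherwise. ∎

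In particular, for $p\in A$ and $g\in\bar A$,

$$g\text{ sees }p\iff p\in I_A(g)\ \text{ and }\ g\in I_{\bar A}(p).\tag{1}$$

## 4 Parameterized hardness of the point guard and vertex guard variants

*Proof of Theorem 1.* Let $G$ have vertex set $[t]$, with $t\ge2$.

**Outline.** Each index $i\in[k]$ has four segments $X_i,X_i',Z_i,Z_i'$, called *rails*. We force one guard close to each rail. The rails $X_i,X_i'$ are the walls of room $i$, and their guards select a vertex $b_i$ of $G$. The rails $Z_i,Z_i'$ lie above the hall and make $b_i$ available to the other rooms. One further guard watches the hall.

```
          Z_1   Z'_1             Z_k   Z'_k
    ______|‾|___|‾|____  ...  ___|‾|___|‾|______
   |                                            |
   |                    hall                    |
   |___________   _____  ...  ________   _______|
       __^^^___\ /________      __^^^_\ /_____
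   X_1|       room 1      |X'_1|    room k    |
      |_______vvvvv_______|    |_____vvvvv____|
```

*Figure 1. The polygon, not to scale and without slits. The symbols ^ and v mark notches.*

**Construction.** Set

$$M=20t,\quad L=(3k+2)M,\quad \kappa=20L,\quad \eta=\kappa^{-3},\quad H=\kappa(t+\eta),\quad w=\frac{2t}{1+\kappa}.$$

The polygon is the union of the following pieces.

*The hall* is $[0,L]\times[1,H-1]$.

*Niches.* For $j\in[k]$, put $o_j=jM$ and $o_j'=o_j+2t+\frac32$. Add the rectangles $[o+\frac12,o+t+\frac12]\times[H-1,H]$ for $o=o_j$ and $o=o'_j$. Their top sides are $Z_j$ and $Z_j'$. The *coordinate* of a point $(x,y)$ is $x-o_j$ for $Z_j$, and $x-o_j'$ for $Z_j'$.

*Rooms.* For $i\in[k]$, put $d_i=3iM$. Room $i$ is $[d_i-M,d_i+M]\times[-t,0]$. Its left side is $X_i$, with coordinate $y+t+\frac12$. Its right side is $X_i'$, with coordinate $\frac12-y$. Its *door* is $[d_i,d_i+w]\times\{0\}$. It is joined to the hall by a *funnel*, the convex hull of the door and $[d_i-1,d_i+w+1]\times\{1\}$.

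On every rail the coordinate ranges over $[\frac12,t+\frac12]$. We make the points of coordinates $1,\dots,t$ vertices of the polygon.

*Slits.* Consider a rail, or the left side of the hall. Prolong it by $\frac12$ to a point $s$, leftwards for a niche and upwards otherwise. Add the triangle spanned by $s$, the corner just passed, and the point at distance $\eta$ from that corner on the adjacent side of the rectangle. We call $V(s)$ the *zone* of the slit.

*Notches.* A notch of room $i$ is specified by a *tip* $p$, at distance $\eta$ outside the floor or ceiling, and by two *targets* on the lines supporting $X_i$ and $X_i'$. Its *cone* is the convex cone with apex $p$ bounded by the rays through the targets. The notch is the triangle that the floor or ceiling cuts off from this cone.

For each $c\in\{0,\dots,t\}$, room $i$ has a ceiling notch with tip $(d_i-2-c,\eta)$. Its targets have coordinates $c+\frac14$ for $X_i$ and $c+\frac34$ for $X_i'$.

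A floor notch has a *label* $b\in[t]$ and a *view* $[\xi,\xi+2t]$. Its targets have coordinates $b+\frac34$ for $X_i$ and $b-\frac34$ for $X_i'$. Its tip is

$$p=\bigl(d_i-(\xi-d_i)/\kappa,\ -t-\eta\bigr).$$

The line from $p=(x_p,y_p)$ through $(x_0,0)$ meets $y=H$ at abscissa $x_0+\kappa(x_0-x_p)$. Hence the lines from $p$ through the door meet $y=H$ exactly in the view. For every label $b\in[t]$, room $i$ receives:

- **(N1)** one notch whose view ends at $o_i+b+\frac14$;
- **(N2)** one notch whose view starts at $o_i'+b-\frac14$;
- **(N3)** for every $j\ne i$ and every $a\in[t]$ not adjacent to $b$ in $G$, including $a=b$, one notch with view
$$\Bigl[\,o_j+a+\tfrac34+\tfrac b{20t},\ \ o_j'+a-\tfrac34+\tfrac b{20t}\,\Bigr].$$

This completes the construction.

**Specification of the distances.** Note that $\kappa\ge2000t$.

Each zone is a thin triangle that ends on the opposite side of its rectangle. The zone of a rail stays within $(2t+1)\eta$ of the line supporting the rail. The zone of the hall lies in $x<1$. The $4k+1$ zones are pairwise disjoint.

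A target is at horizontal distance between $18t$ and $22t$ from its tip, and at vertical distance between $\frac14$ and $t+1$. So the sides of every cone have absolute slope between $1/(100t)$ and $1/10$. In particular, a notch stays within horizontal distance $100t\eta$ of its tip.

The floor tips of room $i$ are within horizontal distance $L/\kappa=1/20$ of $d_i$. Distinct views of a room start at least $1/(20t)$ apart. Their tips are thus at least $1/(20t\kappa)>200t\eta$ apart, and the notches are disjoint.

The pieces are therefore glued along segments in a tree-like pattern and are otherwise disjoint. Their union $\mathcal P$ is a simple polygon with $O(k^2t^2)$ vertices, and its coordinates have $O(\log t)$ bits.

We record two more estimates. First, the views defined from $o_j$ or $o_j'$ lie in $[o_j-2t,o_j+6t]$, far from the niches of all other indices. Second, replace a floor tip by any point $q=(x_q,y_q)$ of its notch. The line through $(x_0,0)$ now meets $y=H$ at $x_0+(H/|y_q|)(x_0-x_q)$. So each end of the view moves by at most

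$$100t\kappa\eta+\kappa\eta<1/100.\tag{2}$$

**Correctness.** Suppose that $b_1,\dots,b_k$ is a clique. Put a guard at coordinate $b_i$ on each of $X_i,X_i',Z_i,Z_i'$, and one at $(0,1)$. These are $4k+1$ vertices.

Every rectangle and every zone is convex and contains a guard. So all rectangles and slits are seen. A segment from a niche guard to a funnel or a floor notch satisfies $|dx/dy|\le L/(H-1)\le1/20$. It therefore leaves the niche through its open side. It also stays between the sides of any funnel whose door it crosses or in which it ends. In particular, the funnels are seen.

A guard that lies in room $i$ and in the cone of one of its notches sees the whole notch, since the cone and the room are convex. Ceiling notch $c$ is thus seen from $X_i$ if $b_i\le c$, and from $X_i'$ if $b_i\ge c+1$. A floor notch with label $b$ is seen from $X_i$ if $b_i>b$, and from $X_i'$ if $b_i<b$.

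Consider finally a floor notch with label $b_i$. Its view contains a guard at distance at least $\frac15$ from both ends. For (N1) this is the guard of $Z_i$, and for (N2) that of $Z_i'$. For (N3) we have $a\ne b_j$, because $b_i$ and $b_j$ are adjacent. We take the guard of $Z_j$ if $b_j>a$, and that of $Z_j'$ if $b_j<a$. By (2), the segment from this guard to any point of the notch crosses the door. Being steep, it lies in $\mathcal P$. Hence $\mathcal P$ is guarded.

Conversely, suppose that $4k+1$ points see all the vertices. Each zone then contains exactly one of them, and there are no others. Let $x_i,x_i',z_i,z_i'$ be the coordinates of the guards in the zones of $X_i,X_i',Z_i,Z_i'$. Note that $x_i\ge\frac12$ and $x_i'\le t+\frac12$.

A guard that sees a tip lies in its cone. Lines of sight from a ceiling tip go downwards and cannot pass through the door. A guard of another zone than those of $X_i,X_i'$ can see a floor tip of room $i$ only through the door. It then lies in the triangle spanned by the tip and its view, which misses the zones of the hall and of the other rooms. Projecting a guard onto the line of its rail, along any of the lines bounding these cones and triangles, changes its coordinate by less than $1/100$. This gives the following necessary conditions.

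- Ceiling tip $c$ of room $i$ is seen only if $x_i<c+\frac12$ or $x_i'>c+\frac12$.
- A floor tip with label $b$ is seen by a guard of room $i$ only if $x_i>b+\frac12$ or $x_i'<b-\frac12$.
- A floor tip is seen by another guard only if $z_i<b+\frac12$ in case (N1), $z_i'>b-\frac12$ in case (N2), and $z_j>a+\frac12$ or $z_j'<a-\frac12$ in case (N3).

Ceiling tip $t$ gives $x_i<t+\frac12$. Let $b_i$ be the least integer with $x_i<b_i+\frac12$, so that $b_i\in[t]$. Ceiling tip $b_i-1$ gives $x_i'>b_i-\frac12$. Thus the guards of room $i$ see no floor tip with label $b_i$. The notches (N1) and (N2) with this label force

$$z_i<b_i+\tfrac12\quad\text{and}\quad z_i'>b_i-\tfrac12\qquad\text{for every }i\in[k].$$

Suppose $b_i$ and $b_j$ were not adjacent for some $i\ne j$. Then room $i$ would have a notch (N3) for $j$, with $b=b_i$ and $a=b_j$, and no guard would see its tip. So $b_1,\dots,b_k$ is a clique.

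The last sentence of the theorem follows, since $n=O(k^2t^2)$ and the number of guards is $4k+1$. ∎

## 5 Reducing Tame CSP to Clique

Consider a constraint satisfaction problem (CSP) with $m$ variables, domains of size at most $N$, and $h$ constraints given by tables. Each variable comes with up to ten *features*, which are maps from its domain to $\mathbb Q^2$. A subset of the domain is *basic* if it is defined by a conjunction of at most four conditions of the form "this feature lies in that halfplane".

Let $z$ be a variable of a constraint $C$. Fixing all other variables of $C$ leaves a set of allowed values for $z$, called a *slice* at $z$. We say that $C$ is *tame at $z$* if all these slices are basic. It is *monotone at $z$* if, in addition, they form a chain under inclusion.

> **Tame CSP**
> **Input:** A CSP in which every constraint has arity at most two, or has arity three and is tame at some variable, or has arity four and is monotone at every variable.
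> **Question:** Is it satisfiable?

The main step is the following lemma.

**Lemma 5.** *For every $\delta\in(0,1)$ there is a constant $D$ with the following property. For every solution $\sigma$ of a Tame CSP, there are a set $S$ of at most $3\delta m$ variables, a graph $\Gamma$ of maximum degree at most $D$ on the variables, and a set of values $U_z\ni\sigma(z)$ for each variable $z$, such that:*

1. *If $C$ is tame at $z$ and involves no variable of $S$, then either $C$ involves a neighbor of $z$ in $\Gamma$, or $C$ remains satisfied when $\sigma(z)$ is replaced by any value of $U_z$.*
2. *From $\sigma|_S$ one can compute a list of $f(m+h)$ candidates that contains $(U_z)_z$.*

*Proof.* For every basic slice, fix in advance halfplanes that define it. They can be found by brute force in polynomial time. The domains are finite, so we may perturb the bounding lines. We assume that none is vertical, none contains a feature value, and no two cross directly above or below a feature value.

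Fix $z$. The *petal* of a constraint that is tame at $z$ is the set of its other variables. The values of $\sigma$ on the petal determine a slice. For a set $R$ of variables and a feature $\phi$ of $z$, take the bounding lines for $\phi$ of all these slices whose petal lies in $R$. Let $\tau_\phi(R)$ be the open trapezoid containing $\phi(\sigma(z))$ in the vertical decomposition of their arrangement. Put

$$U_z=\{v:\ \phi(v)\in\tau_\phi(R)\text{ for every feature }\phi\text{ of }z\}.$$

Given $\sigma|_R$, the lines are known. This gives item 2, provided that $R\subseteq S$.

Call a constraint *critical* if it is tame at $z$ and its slice does not contain $U_z$. One of its lines then crosses the corresponding trapezoid. Put $\rho=\delta^2/240$ and $D_0=\lceil\rho^{-3}\rceil$. Call $z$ *bad* if it has $D_0$ critical constraints with pairwise disjoint petals.

Let $R$ contain each variable independently with probability $\delta$. We claim that $z$ is bad with probability at most $\delta$. Obtain $R'$ from $R$ by adding each remaining variable independently with probability $\rho$. Let $E$ be the event that $\tau_\phi(R')\ne\tau_\phi(R)$ for some $\phi$.

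A trapezoid is determined by at most four lines, and it does not change when other lines are deleted. Given $R'$, there are thus at most $10\cdot4\cdot3=120$ variables of $R'$ whose presence in $R$ rules out $E$. Each is absent from $R$ with conditional probability at most $\rho/\delta$. Hence $\Pr[E]\le120\rho/\delta=\delta/2$.

On the other hand, fix $R$ such that $z$ is bad. With probability at least $1-(1-\rho^3)^{D_0}\ge\frac12$, one of the disjoint petals lies in $R'$, and then $E$ occurs. The claim follows.

We can therefore choose $R$ such that $R$ and the bad variables together number at most $2\delta m$. If $z$ is not bad, let $B(z)$ be the union of a maximal family of disjoint critical petals. It has at most $3D_0$ elements and meets every critical petal. At most $\delta m$ variables belong to more than $3D_0/\delta$ of the sets $B(z)$.

Let $S$ consist of these variables, the bad variables, and $R$. For $y,z\notin S$, join $y$ and $z$ in $\Gamma$ whenever $y\in B(z)$. Then item 1 holds with $D=3D_0+3D_0/\delta$. ∎

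**Theorem 6.** *For every $\delta\in(0,1)$ there is a constant $c$ such that a Tame CSP can be turned, in time $f(m+h)N^{6\delta m+c}$, into a list of Clique instances with parameter $m$ and at most $mN^c$ vertices each. The CSP is satisfiable if and only if the list contains a YES-instance.*

*Proof.* Guess the objects of Lemma 5, and fix the variables of $S$ to their guessed values. For each constraint $C$ of arity four, guess which of the following cases applies.

1. It involves a variable of $S$. Substitute the value of that variable.
2. For one of its variables $z$, it remains satisfied for all values in $U_z$. Add the unary constraint $z\in U_z$. Replace $C$ by the ternary constraint "$C$ holds for every value of $z$ in $U_z$".
3. Each of its variables has a neighbor in $\Gamma$ among the other three. Its variables then induce at most two components of $\Gamma$. Set $C$ aside.

The ternary constraints from cases 1 and 2 are monotone at every variable. Indeed, each of their slices is an intersection of finitely many members of a chain, and so belongs to that chain. What has not been set aside is therefore a Tame CSP of arity at most three.

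Apply Lemma 5 to it, obtaining a graph $\Gamma'$, and treat each ternary constraint in the same way at a variable where it is tame. It either becomes binary, or two of its variables are adjacent in $\Gamma'$.

There are $f(m+h)N^{6\delta m}$ guesses in total. We discard those that violate the stated adjacencies. Every resulting system, including the constraints set aside, implies the original one. If the original one is satisfiable, then so is the system for the correct guess.

In each system, the variables of every constraint induce at most two components of $\Gamma\cup\Gamma'$. They are thus covered by two balls of radius three in this graph, and such balls have bounded size. For each variable $z$, create one vertex for every assignment to the ball around $z$. Join two vertices created for different variables if they agree on common variables and violate no constraint contained in the union of their balls. For $m\ge2$, which we may assume, the $m$-cliques correspond exactly to the solutions. ∎

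## 6 Reducing the vertex guard variant to Clique

We may assume $2\le k\le n$ and look for exactly $k$ distinct guards. We first give two criteria for guarding, one for the boundary and one for the interior.

**Arcs without guards.** Let $R$ be an open arc. For a vertex $u\notin R$, let $\alpha_R(u)$ and $\omega_R(u)$ be the infimum and supremum of $I_R(u)$. If this set is empty, they are $+\infty$ and $-\infty$, respectively. Since $V(u)$ is closed,

$$I_R(u)=\{p\in R:\alpha_R(u)\le p\le\omega_R(u)\}.$$

Suppose that $R$ contains no guard. A *frame* is a tuple $(a,b,\ell,r)$ of distinct guards, where $a<b$ along $\bar R$ and $\ell,r$ lie between $a$ and $b$. Any entry may be absent. For absent entries we read $a=-\infty$, $b=+\infty$, $\omega_R(\ell)=-\infty$ and $\alpha_R(r)=+\infty$.

The frame is *clear* if every guard $g$ strictly between $a$ and $b$ satisfies $\omega_R(g)\le\omega_R(\ell)$ or $\alpha_R(g)\ge\alpha_R(r)$. Its *frame constraint* is:

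> There is no $p\in R$ such that $\omega_R(\ell)<p<\alpha_R(r)$ and $a<y<b$ for all $y\in I_{\bar R}(p)$.

**Lemma 7.** *The guards see all of $R$ if and only if the constraint of every clear frame holds.*

*Proof.* Let $p$ violate the constraint of a clear frame. A guard strictly between $a$ and $b$ has $p\notin I_R(g)$. Every other guard lies outside $I_{\bar R}(p)$. So $p$ is unseen.

Conversely, let $p$ be unseen, and call a guard $g$ *active* if $p\in I_R(g)$. By (1), the interval $I_{\bar R}(p)$ contains no active guard. It thus lies strictly between two consecutive active guards $a$ and $b$, possibly absent. No guard between them is active. Among these guards, let $\ell$ have the largest finite $\omega_R$ below $p$, and let $r$ have the smallest finite $\alpha_R$ above $p$. Either is absent if there is no such guard. This frame is clear, and $p$ violates its constraint. ∎

**The interior.** Fix a vertex $v_0$. For a vertex $g$ that does not see $v_0$, consider the pocket of $g$ containing $v_0$. Let $\mathcal M(g)$ list, in order, the cells of this pocket that have an edge on its window. If $g$ sees $v_0$, the list is empty.

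A segment parallel and close to the window passes through all these cells in order. By (P3), every vertex therefore sees a set of consecutive cells of $\mathcal M(g)$.

**Lemma 8.** *A set of vertex guards sees all of $\mathcal P$ if and only if it sees $\partial\mathcal P$ and, for each guard $g$, all cells of $\mathcal M(g)$.*

*Proof.* Suppose that $\partial\mathcal P$ is seen and some point is not. The unseen set is open. So we can choose an unseen point $p$ that lies on no line through a vertex of $\mathcal P$ and another vertex of the arrangement in (P4).

Prolong the geodesic from $v_0$ to $p$ straight on until it first meets the boundary. The resulting path $\gamma$ is a geodesic. Let $q$ be the first point of $\gamma$ after $p$ that is seen, say by the guard $g$.

By (P3), $g$ sees no point of $\gamma$ before $q$. That part of $\gamma$ thus lies in the pocket of $g$ containing $v_0$, and $q$ lies on its window. By the choice of $p$, the cell that $\gamma$ traverses just before $q$ has an edge on this window. It is an unseen cell of $\mathcal M(g)$. The other implication is trivial. ∎

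If $u$ sees a cell of $\mathcal M(g)$, let $\min_g(u)$ and $\max_g(u)$ be the indices of the first and last such cells. A nonempty list $\mathcal M(g)$ is entirely seen if and only if it has a *chain*. This is a sequence of distinct guards, each seeing some cell of the list, in which the first sees the first cell, the last sees the last cell, and consecutive guards $u,u'$ satisfy the *link*

$$\min\nolimits_g(u')\le\max\nolimits_g(u)+1.\tag{3}$$

In a chain obtained from an inclusion-minimal cover, both $\min_g$ and $\max_g$ increase strictly.

*Proof of Theorem 2.* Let $s$ be a positive integer, to be chosen at the end.

**Outline.** We guess $O(k/s)$ vertices and diagonals, followed by $f(k)$ further bits. Each guess yields a Tame CSP whose solutions guard $\mathcal P$. We describe the guess that is correct for a given guarding set.

**Cutting the polygon.** Fix a triangulation, and assign each guard to an incident triangle. Root the dual tree at a leaf. Repeatedly cut off a lowest subtree that holds at least $s$ guards. This takes at most $k/s$ cuts, and leaves at most $2(s-1)+3=2s+1$ guards in each piece.

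The smallest subtree containing the cut edges has at most $k/s$ nodes of degree three. Cut the three edges at each such node as well. Now every piece is incident to at most three cut edges.

We have selected at most $4k/s$ diagonals, called *portals*. They divide $\mathcal P$ into *parts*. The endpoints of the portals, together with $v_0$, are the *terminals*. Each part has at most three portals and at most $2s+1$ non-terminal guards. The terminals divide the boundary into open *long arcs*, each contained in one part.

**Cutting the boundary.** Given a set $T$ of guards, the *cut points* are:

- the terminals and the guards of $T$;
- the finite values $\alpha_A(g)$ and $\omega_A(g)$, for all $g\in T$ and all long arcs $A\not\ni g$.

They divide the boundary into $O(k^2)$ open *short arcs*.

Let $\Delta$ be a short arc that contains a guard, and let $A\supseteq\Delta$ be its long arc. The *team* of $\Delta$ consists of the non-terminal guards in the part of $A$, and of the guards $g\notin A$ with $\alpha_A(g)\in\Delta$ or $\omega_A(g)\in\Delta$.

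We claim that some $T$ of size at most $2k/s$ makes all teams have size at most $5s^2$. Put each guard in $T$ independently with probability $1/s$. Fix a guard $u$ in a long arc $A$. On each side of $u$, order the guards $g\notin A$ by the nearest of their values $\alpha_A(g),\omega_A(g)$ on that side. Only guards preceding the first member of $T$ can have such a value in the short arc of $u$. Their expected number, over both sides, is at most $2s$.

By Markov's inequality, this number exceeds $2s^2$ with probability at most $1/s$. Add to $T$ every $u$ for which it does. This only shrinks the short arcs, and the expected size of $T$ is at most $2k/s$. Every team now has at most $2s^2+2s+1\le5s^2$ members, which proves the claim.

We guess the portals and $T$, in at most $f(k)n^{6k/s}$ ways. This determines the cut points. All remaining guesses have $f(k)$ outcomes.

**Variables.** Number the guards along the boundary, starting from $v_0$. For each guard, guess the cut point or short arc that contains it. A guard at a cut point is *fixed* and has a one-element domain. Any other guard ranges over the vertices of its short arc. We write $Q(u)$ for the part of such a guard $u$. Binary constraints enforce the order of the guards.

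Guess also the members of each team. Add one variable for each team, holding the positions of its members, with binary consistency constraints. We discard guesses that violate the above bounds on portals or team sizes, or that omit from a team a non-terminal guard of its part. After padding, there are exactly $2k$ variables, with domains of size at most $n^{5s^2}$.

**Features.** Let $u$ be a guard that is not fixed, with short arc $\Delta$. We choose its features so that the following subsets of its domain are basic:

- **(F1)** every initial or final segment along $\Delta$;
- **(F2)** for every arc $C\subseteq\bar\Delta$, the vertices that see a point of $C$;
- **(F3)** for every cell outside $Q(u)$, the vertices that see it.

The first three features are the position of $u$ along $\Delta$ and the positions of the two ends of $I_{\bar\Delta}(u)$ along $\bar\Delta$. We regard numbers as points on a horizontal line. If $I_{\bar\Delta}(u)$ is empty, its first end is taken very large and its last end very small. Then (F1) is immediate. By Lemma 4, the set in (F2) is defined by four inequalities on these features.

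For (F3), take a point $q$ of the cell, and let $e$ be the portal of $Q(u)$ that separates it from $q$. Choose coordinates in which $e$ lies on the $x$-axis, with $Q(u)$ locally below it. The segment $uq$ contains no vertex other than $u$. Hence $u$ sees $q$ if and only if $u$ is strictly below the axis, $q$ is strictly above it, and $uq$ crosses it in both of the intervals $V(u)\cap e$ and $V(q)\cap e$.

We may assume that $q$ is above the axis and sees part of $e$, as otherwise the set in (F3) is empty. Crossing $V(q)\cap e$ amounts to two halfplane conditions on the point $u$, which we take as a feature. Crossing $V(u)\cap e$ means that $q$ lies between the two lines from $u$ through the ends of this interval. Write each line as $x=\lambda+\mu y$, and take $(\lambda,\mu)$ as a feature. This gives two more halfplane conditions. If $u$ is not below the axis or sees nothing of $e$, assign the lines so that the conditions read $1\le x_q\le0$.

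With three portals, we have used at most $3+1+6=10$ features. Fixed guards and teams get one constant feature.

**Short arcs without guards.** For each such arc $R$, guess the order, with ties, of the values $\alpha_R(g)$, and likewise of the values $\omega_R(g)$. Guess also which of them are infinite. Enforce this by unary and binary constraints. It determines the clear frames, and we impose their constraints. By Lemma 7, they hold exactly when $R$ is seen.

A frame constraint has arity at most four and is monotone at every variable. Its slices at $a$ are final segments, and those at $b$ are initial segments, so (F1) applies. Its slices at $\ell$ are upward closed with respect to $\omega_R$, and so form a chain. Since the domain is finite, each of them is empty, is the whole domain, or consists of the vertices seeing a point of some final subarc of $R$. So (F2) applies. The variable $r$ is symmetric.

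**Short arcs with guards.** Let $\Delta\subseteq A$ be such an arc. A guard $g$ outside its team lies outside $A$, and $I_A(g)$ either contains $\Delta$ or misses it. Guess which, and enforce it by a unary constraint. Call $g$ *full* in the first case. For every two consecutive full guards $a<b$ along $\bar A$, possibly absent, impose:

> Every $p\in\Delta$ such that $a<y<b$ for all $y\in I_{\bar A}(p)$ is seen by a member of the team.

By (1), a point $p\in\Delta$ is seen by a guard outside the team exactly when $I_{\bar A}(p)$ contains a full guard. So these constraints hold exactly when $\Delta$ is seen. Each involves at most $a$, $b$ and the team variable. If it is ternary, it is tame at $a$ by (F1).

**The lists $\mathcal M(g)$.** For each guard $g$, guess whether $\mathcal M(g)$ is empty, and enforce this by a unary constraint. If it is not empty, guess a chain coming from an inclusion-minimal cover. All conditions on the chain are binary, except for the links (3). For each link $u,u'$, we guess which of the following cases applies.

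1. One of $u,u'$ is fixed, or $Q(u)=Q(u')$. Then (3) is a binary constraint, between $g$ and either the other guard or a team containing both.

In the remaining cases, $Q(u)\ne Q(u')$. By minimality, $u'$ sees cell $\max_g(u)+1$, and $u$ sees cell $\min_g(u')-1$.

2. Cell $\max_g(u)+1$ lies outside $Q(u')$. Impose that this cell exists, lies outside $Q(u')$, and is seen by $u'$. This is tame at $u'$ by (F3).

Otherwise, let $i(g)$ be the index of the first cell of $\mathcal M(g)$ in $Q(u')$. Then $i(g)\le\max_g(u)+1$.

3. We have $\min_g(u')\le i(g)$. Impose the two binary constraints $\min_g(u')\le i(g)$ and $i(g)\le\max_g(u)+1$, including that $i(g)$ exists.
4. We have $\min_g(u')>i(g)$. The cells of $\mathcal M(g)$ in one part are consecutive, so cell $\min_g(u')-1$ lies in $Q(u')$. Impose that this cell exists, lies outside $Q(u)$, and is seen by $u$. This is tame at $u$ by (F3).

In every case, the imposed constraints hold for the given guarding set and imply (3).

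**Correctness.** Every guess yields a Tame CSP with $f(k)$ constraints, whose tables are computable in time $f(k)n^{O(s^2)}$. A solution of any of these CSPs sees every short arc. It therefore sees the whole boundary, because visibility regions are closed. It also sees every list $\mathcal M(g)$, so it guards $\mathcal P$ by Lemma 8. Conversely, a guarding set satisfies the CSP of its correct guess.

Apply Theorem 6 with $m=2k$, $N=n^{5s^2}$ and $\delta=s^{-3}$, where $s\ge2$. Then $N^{6\delta m}=n^{60k/s}$. The total time is $f(k)n^{66k/s+c}$, for a constant $c$ depending only on $s$. Taking $s\ge66/\varepsilon$ completes the proof. ∎

*Proof of Corollary 3.* One direction of the equivalence, and W[1]-hardness, follow from Theorem 1.

Suppose Clique is solvable in time $f(k)n^{k/\iota(k)}$. Apply Theorem 2, letting $\varepsilon=\varepsilon(k)$ tend to zero so slowly that $c\le\sqrt{\min\{k,\iota(2k)\}}$ for all large $k$. Solving all instances on the list takes time $f(k)n^{e(k)}$, where

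$$e(k)=\varepsilon k+O(c)+\frac{2kc}{\iota(2k)}=o(k).$$

For membership in W[1], apply Lemma 7 to the open arcs between consecutive guards, and express the remaining condition of Lemma 8 by chains. Guarding then becomes a Boolean combination, depending only on $k$, of relations among at most six guards. Indeed, a frame constraint involves four guards and the two ends of its arc, and a link involves three guards. These relations are computable in polynomial time. We have thus reduced the problem to model checking an existential first-order sentence, parameterized by its length, which is in W[1] [10]. ∎

## References

1. M. Abrahamsen, A. Adamaszek, T. Miltzow. The art gallery problem is $\exists\mathbb R$-complete. *J. ACM* 69(1), 2022.
2. A. Agrawal, K. V. K. Knudsen, D. Lokshtanov, S. Saurabh, M. Zehavi. The parameterized complexity of guarding almost convex polygons. arXiv:2003.07793, 2020.
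3. É. Bonnet, T. Miltzow. Parameterized hardness of art gallery problems. *ACM Trans. Algorithms* 16(4), 2020. arXiv:1603.08116.
4. T. M. Chan. A (slightly) faster algorithm for Klee's measure problem. *Comput. Geom.* 43(3), 2010.
5. J. Chen, X. Huang, I. A. Kanj, G. Xia. Strong computational lower bounds via parameterized complexity. *J. Comput. Syst. Sci.* 72(8), 2006.
6. K. L. Clarkson, P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4, 1989.
7. J. Davies, T. Krawczyk, R. McCarty, B. Walczak. Colouring polygon visibility graphs and their generalizations. *SoCG*, 2021.
8. A. Efrat, S. Har-Peled. Guarding galleries and terrains. *Inf. Process. Lett.* 100(6), 2006.
9. S. Eidenbenz, C. Stamm, P. Widmayer. Inapproximability results for guarding polygons and terrains. *Algorithmica* 31(1), 2001.
10. J. Flum, M. Grohe. *Parameterized Complexity Theory*. Springer, 2006.
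11. S. K. Ghosh. *Visibility Algorithms in the Plane*. Cambridge University Press, 2007.
12. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63(4), 2001.
13. D. T. Lee, A. K. Lin. Computational complexity of art gallery problems. *IEEE Trans. Inf. Theory* 32(2), 1986.
14. D. Marx. Can you beat treewidth? *Theory of Computing* 6, 2010.
15. MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
16. OpenAI. The Exponential Time Hypothesis is false. Preprint, github.com/openai/math, October 2026.
17. J. O'Rourke. *Art Gallery Theorems and Algorithms*. Oxford University Press, 1987.
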